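\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mc}{\mathcal{M}_{c}(E)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{\bf Skeletons and the Poisson boundary of super-Brownian motion in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E\subset\R^d$ be a bounded Lipschitz domain and $X$ a super-Brownian motion with branching mechanism
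$$\psi(\lambda)=\beta\lambda+\alpha\lambda^{2}+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\pi(dr),\qquad \beta\ge0,\ \alpha>0.$$
We prove that Dynkin's germ $\sigma$-field at $\partial E$ is generated by the exit measure $X_E$. Thus every bounded $X$-harmonic function is of the form $H(\mu)=\p_\mu f(X_E)$. We recover $f$ from $H$ by a Fatou theorem, and show that almost all the densities $H^\nu(\mu)=\p_\mu(X_E\in d\nu)/\p_{\mu_0}(X_E\in d\nu)$ are extreme. This determines Dynkin's exit boundary up to a set of harmonic measure zero. The same results hold for stable branching in strictly star-shaped Lipschitz domains. The proof replaces $X$ by a finite skeleton of particles, and shows that pushing the skeleton a distance $\eps$ away from $\partial E$ costs an amount of relative entropy that stays bounded as $\eps\to0$.
\end{abstract}

\section{Introduction}

The boundary theory of super-Brownian motion has grown together with that of the equation $\Delta u=\psi(u)$ (see \cite{D02,D04c}). For power nonlinearities in smooth domains, the nonnegative solutions were classified in \cite{Ms,D04c,Ma}. Far less is known about the harmonic functions of the measure-valued process itself. Let $X_D$ be the exit measure of a super-Brownian motion $X$ from an open set $D$, and let $E$ be a bounded domain. A function $H$ of a finite measure with compact support in $E$ is \textit{$X$-harmonic} if $H(\mu)=\p_\mu H(X_D)$ whenever $\mathrm{supp}\,\mu\subset D\Subset E$. Each solution $u\ge0$ gives the special example $e^{-\langle u,\mu\rangle}$. Dynkin \cite{D02,D04a} called the set of extreme $X$-harmonic functions the \textit{exit boundary} and asked for its description.

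Salisbury and Verzani \cite{SV} constructed $X$-harmonic functions by conditioning on finitely many boundary points; space-time analogues go back to Overbeck \cite{O}. In \cite{D04b} Dynkin introduced the germ $\sigma$-field $\F_{E-}$ of events that can be observed arbitrarily near $\partial E$, and proved that its null sets do not depend on the nonzero initial measure. In \cite{D06} he studied the densities
$$H^\nu(\mu)=\frac{\p_\mu(X_E\in d\nu)}{\p_{\mu_0}(X_E\in d\nu)},$$
which play the part of the Poisson kernel. For quadratic branching, Salisbury and Sezer \cite{SS1,SS2} showed that these densities have $X$-harmonic versions, described the conditioned processes, and proved that almost all $H^\nu$ are finite. The question left by these works is whether the $H^\nu$ belong to the exit boundary at all, or equivalently, whether $X_E$ generates $\F_{E-}$. To our knowledge this has been open even for $\psi(\lambda)=\lambda^2$ in smooth domains of dimension $d\ge2$. The difficulty is that, although $X_D\to X_E$ as $D\uparrow E$, the manner of convergence may carry further information. In a punctured ball it does (Example \ref{E:3}).

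We answer the question affirmatively in every bounded Lipschitz domain and every dimension, for every critical or subcritical branching mechanism with a quadratic term. We also treat stable mechanisms in strictly star-shaped Lipschitz domains. The boundary function of a bounded $X$-harmonic function $H$ is obtained explicitly: push $X_E$ slightly into $E$, evaluate $H$, and pass to the limit. Our results identify the exit boundary up to a set of harmonic measure zero, that is, they identify the Poisson boundary. We do not describe the remaining null set.

The method comes from the skeleton decomposition, as used by Chen, Ren and Yang \cite{CRY}; see also \cite{EO,BKM,EKW}. There a solution $w$ of the stationary equation yields a branching particle system which is a Poisson sample of the superprocess with density $w$, and limit theorems are carried from the particles to the superprocess. We carry over an entropy estimate instead. The skeleton has finitely many lines of descent, so Girsanov's theorem can be applied to its spatial motion. As in Fleischmann and Swart \cite{FS}, we let $w$ be a supersolution and allow particles to die. We choose $w$ of order $(\mathrm{dist}(x,\partial E)+\eps)^{-2}$. At distance $\eps$ from $\partial E$, a sample of this density is enough to generate all the mass that goes on to the boundary. We then give the particles a small adapted drift, so that those which would have stopped on $\partial E$ stop at distance of order $\eps$ inside $E$. There are about $\eps^{-2}$ particles and each costs about $\eps^2$ in entropy. The total cost does not tend to zero, but it is bounded, and a martingale argument shows that this suffices.

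Coupling by a change of measure is taken from \cite{ATW}, and the localized drift in Lemma \ref{L:start} from \cite{TW}. Dilations and inward translations of the domain are familiar from the uniqueness theory of large solutions; see for example \cite{MV}.

Section \ref{S:2} collects the facts we use and states the main results. Section \ref{S:3} constructs the skeleton, and Section \ref{S:4} contains the two entropy estimates. The main theorems are proved in Section \ref{S:5}, and Section \ref{S:6} gives examples.

We write $\langle g,\mu\rangle:=\int g\,d\mu$ and $\|\mu\|:=\langle1,\mu\rangle$. The finite measures on a set $S$ form the space $\M_F(S)$, and $\M_c(D)$ consists of those with compact support in $D$. The relative entropy of probability measures is $\Ent(P|Q):=\int\log\frac{dP}{dQ}\,dP$, and is infinite unless $P\ll Q$. It does not increase when the same probability kernel is applied to $P$ and $Q$. The letter $C$ denotes constants that may change from line to line. They never depend on $\eps$, $\mu$ or $H$.

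\section{Preliminary}\label{S:2}

\subsection{Spatial process and domain}

Let $(\xi,\Pi_x)$ be Brownian motion in $\R^d$ with generator $\Delta$, and $\tau_D$ its exit time from $D$. Let $E$ be a bounded Lipschitz domain and $\rho(x):=\mathrm{dist}(x,\partial E)$. Fix smooth domains $D_n\Subset D_{n+1}$ with union $E$.

\begin{lemma}\label{L:field}
There are a smooth compactly supported vector field $\mathbf n$ on $\R^d$ with $|\mathbf n|\le1$, and constants $\kappa\in(0,1/10]$ and $\eps_0\in(0,1)$, such that $\phi_\eps(x):=x+\eps\mathbf n(x)$ satisfies
\begin{equation}\label{field}
B(\phi_\eps(x),10\kappa\eps)\subset E\quad\mbox{for }x\in\bar E\mbox{ and }0<\eps\le\eps_0.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\bar E$, let $\mathcal C(z)$ be the set of $a\in\R^d$ such that $x+ta'\in E$ for all $x\in\bar E$ near $z$, all $a'$ near $a$ and all small $t>0$. This set is a cone. It is convex, as one sees by making two such steps in succession. It equals $\R^d$ if $z\in E$, and it contains the inward vertical direction of a Lipschitz chart if $z\in\partial E$. A vector of $\mathcal C(z)$ also lies in $\mathcal C(z')$ for $z'$ near $z$. A partition of unity therefore gives a smooth field with $|\mathbf n|\le 1$ and $\mathbf n(z)\in\mathcal C(z)$ for all $z\in\bar E$. Compactness of $\bar E$ yields \eqref{field}.
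\end{proof}

Take Stein's regularized distance \cite[Chapter VI, Theorem 2]{St} to the closed set $\partial E\times\{0\}\subset\R^{d+1}$, and evaluate it at $(x,\eps)$. This gives a smooth function $\ell=\ell_\eps$ on $\R^d$ with
\begin{equation}\label{ell}
C^{-1}(\rho+\eps)\le\ell\le C(\rho+\eps),\qquad|\nabla\ell|\le C,\qquad|\nabla^2\ell|\le C\ell^{-1}.
\end{equation}
By the exterior cone condition, Brownian motion started within distance $r$ of $\partial E$ leaves $E$ by time $r^2$ with probability bounded below, uniformly in $r>0$. By the strong Markov property, the expected time it spends in $\{\rho\le r\}$ before $\tau_E$ is at most $Cr^2$. Summing over $r=2^j\eps$, $j\ge0$, we obtain
\begin{equation}\label{occ}
\Pi_x\int_0^{\tau_E}\ell(\xi_t)^{-4}dt\le C\eps^{-2}\quad\mbox{for }x\in E.
\end{equation}

\subsection{Superprocesses}

Let
$$\psi(\lambda)=\beta\lambda+\alpha\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\pi(dr),$$
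where $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\pi(dr)<\infty$. We regard super-Brownian motion as the family of its exit measures $(X_D,\p_\mu)$ from bounded open sets, and use the following facts from \cite{D02}. For $\mu\in\M_c(D)$, the measure $X_D$ is carried by $\partial D$, and $\p_\mu\|X_D\|\le\|\mu\|$. For bounded measurable $g\ge0$,
\begin{equation}\label{lap}
\p_\mu e^{-\langle g,X_D\rangle}=e^{-\langle V_Dg,\mu\rangle},
\end{equation}
where $u=V_Dg$ is the unique bounded nonnegative solution of
$$u(x)+\Pi_x\int_0^{\tau_D}\psi(u(\xi_t))dt=\Pi_xg(\xi_{\tau_D}).$$
This function belongs to $C^2(D)$ and satisfies $\Delta u=\psi(u)$ and $u\le\sup g$. If $D$ is Lipschitz and $g$ is continuous, then $u\in C(\bar D)$ and $u=g$ on $\partial D$. Let $\F_{\subset D}$ and $\F_{\supset D}$ be generated by the $X_{D'}$ with $D'\subset D$ and $D'\supset D$, respectively. The Markov property states that
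\begin{equation}\label{markov}
\p_\mu(Z\,|\,\F_{\subset D})=\p_{X_D}Z\quad\mbox{for nonnegative }\F_{\supset D}\mbox{-measurable }Z.
\end{equation}

Given $\mu\in\mc$, we consider only those $n$ for which $\mu\in\M_c(D_n)$. Then $\|X_{D_n}\|$ is a nonnegative supermartingale, so it is almost surely bounded. The next lemma is well known; we include its short proof.

\begin{lemma}\label{L:conv}
For every $\mu\in\mc$, $X_{D_n}\to X_E$ weakly, $\p_\mu$-a.s.
\end{lemma}

\begin{proof}
Let $g\ge0$ be continuous on $\bar E$, and let $Y_g$ be the conditional expectation of $e^{-\langle g,X_E\rangle}$ given $\bigvee_n\F_{\subset D_n}$. By \eqref{lap} and \eqref{markov}, $e^{-\langle V_Eg,X_{D_n}\rangle}\to Y_g$ a.s. Since $\sup_{\partial D_n}|V_Eg-g|\to0$, also $e^{-\langle g,X_{D_n}\rangle}\to Y_g$. Hence $Y_{2g}=Y_g^2$. So the conditional variance of $e^{-\langle g,X_E\rangle}$ vanishes, and $Y_g=e^{-\langle g,X_E\rangle}$. Now let $g$ run through a countable dense set.
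\end{proof}

\subsection{$X$-harmonic functions}

A measurable function $H$ on $\mc$, either bounded or with values in $[0,\infty]$, is \textit{$X$-harmonic} if
$$H(\mu)=\p_\mu H(X_D)\quad\mbox{for all open }D\Subset E\mbox{ and }\mu\in\M_c(D).$$
As in \cite{SS1}, the value $\infty$ is allowed. A nonnegative $X$-harmonic function $H$ is \textit{extreme} if every $X$-harmonic $H'$ with $0\le H'\le H$ is a constant multiple of $H$. The \textit{germ $\sigma$-field} is
$$\F_{E-}:=\bigcap_n\sigma(X_D:\ D_n\subset D\Subset E).$$

If $Z$ is bounded and $\F_{E-}$-measurable, then by \eqref{markov} the function $H(\mu):=\p_\mu Z$ is $X$-harmonic and
\begin{equation}\label{mart}
H(X_{D_n})=\p_\mu(Z\,|\,\F_{\subset D_n})\to Z\quad\p_\mu\mbox{-a.s.}
\end{equation}
Every bounded $X$-harmonic function arises in this way, with $Z:=\limsup_nH(X_{D_n})$.

Fix a nonzero $\mu_0\in\M_c(D_1)$. The \textit{harmonic measure} $R$ is the law of $X_E$ under $\p_{\mu_0}$. It is a probability measure on $\M_F(\partial E)$.

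\subsection{Assumptions and main results}

\noindent\textbf{Assumption 1.} $E$ is a bounded Lipschitz domain, and one of the following holds.
\begin{description}
\item{\rm(i)} $\alpha>0$. In this case we put $p:=2$.
\item{\rm(ii)} $\psi(\lambda)=c\lambda^p$ with $c>0$ and $1<p<2$, and $r\bar E\subset E$ for all $r\in(0,1)$.
\end{description}

For small $\eps>0$, define $T_\eps:\M_F(\bar E)\to\mc$ by
$$\langle g,T_\eps\nu\rangle:=\begin{cases}\int g(\phi_\eps(x))\,\nu(dx)&\mbox{in case (i)},\\[1mm]
(1-\eps)^{2/(p-1)}\int g((1-\eps)x)\,\nu(dx)&\mbox{in case (ii)}.\end{cases}$$

\begin{theorem}[Poisson formula and Fatou theorem]\label{T:1}
Suppose Assumption 1 holds, and let $H$ be a bounded $X$-harmonic function. There is a bounded measurable function $f$ on $\M_F(\partial E)$, unique up to $R$-null sets, such that
\begin{equation}\label{poisson}
H(\mu)=\p_\mu f(X_E)\quad\mbox{for all }\mu\in\mc.
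\end{equation}
For every $\mu\in\mc$,
\begin{equation}\label{fatou}
\lim_{\eps\to0}H(T_\eps X_E)=f(X_E)\quad\mbox{in }L^1(\p_\mu).
\end{equation}
Moreover, $\F_{E-}$ and $\sigma(X_E)$ agree up to $\p_\mu$-null sets.
\end{theorem}

\begin{theorem}[Extremality]\label{T:2}
Suppose Assumption 1 holds. There is a jointly measurable function $H^\nu(\mu)$ with
$$\p_\mu(X_E\in d\nu)=H^\nu(\mu)R(d\nu)\quad\mbox{for all }\mu\in\mc,$$
such that, for $\nu$ in a set of full $R$-measure, the functions $H^\nu$ are distinct extreme $X$-harmonic functions with $H^\nu(\mu_0)=1$.
\end{theorem}

Together the theorems say that $H=\int H^\nu f(\nu)R(d\nu)$ is a decomposition of an arbitrary bounded $X$-harmonic function into extreme ones. Both are proved in Section \ref{S:5}. Assumption 1 is in force until the end of that section.

\section{Skeletons}\label{S:3}

\subsection{The particle system}

Write the points of $\R^d\times\R^k$ as $z=(x,h)$. We shall need $k=0$ and $k=d$. Let
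$$\A=\Delta_x+b_1(z)\cdot\nabla_x+b_2(z)\cdot\nabla_h$$
have smooth coefficients, and let $O\subset\R^d\times\R^k$ be bounded and open. Let $(\zeta,\Pi^\A_z)$ be the diffusion with generator $\A$, stopped at its exit time $\tau$ from $O$. Its first coordinate is a Brownian motion with bounded drift, so $\Pi^\A_z\tau<\infty$.

Let $w=w(x)$ be smooth and positive, with $\A w\le\psi(w)$ on $\bar O$. Put $q_1:=0$ and
\begin{equation}\label{rates}
q_0:=\frac{\psi(w)-\A w}{w},\qquad q_j:=\alpha w1_{\{j=2\}}+w^{j-1}\int_{(0,\infty)}\frac{r^j}{j!}e^{-wr}\pi(dr)\quad\mbox{for }j\ge2.
\end{equation}
The \textit{$(\A,O,w)$-skeleton} is the following system. Particles move independently with generator $\A^w:=\A+2\nabla\log w\cdot\nabla_x$. At rate $q_j$, a particle is replaced by $j$ particles at its current state. A particle that leaves $O$ is frozen there. When $\A w=\psi(w)$, this is the motion and branching law of the skeleton in \cite{CRY}. Note that the rates $q_j$ with $j\ge2$ do not depend on $\A$.

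Let $\mathbf E_z$ denote expectation when the system starts from one particle at $z\in O$. Let $Z_t$ be the point measure of the particles moving at time $t$, and let $(z_i)$ be the states of all the particles that are ever frozen.

\begin{proposition}\label{P:skel}
The total number of particles is almost surely finite, and the following hold.
\begin{description}
\item{\rm(i)} For measurable $F,G\ge0$,
$$w(z)\,\mathbf E_z\Big[\int_0^\infty\langle F,Z_t\rangle dt+\sum_iG(z_i)\Big]\le\Pi_z^\A\Big[\int_0^\tau(wF)(\zeta_t)dt+(wG)(\zeta_\tau)\Big].$$
\item{\rm(ii)} If $u\in C^2(O)\cap C(\bar O)$ satisfies $\A u=\psi(u)$ and $0\le u\le w$, then
$$\mathbf E_z\prod_i\Big(1-\frac uw(z_i)\Big)=1-\frac uw(z).$$
If the initial particles form a Poisson random measure with intensity $w\mu$, where $\mu\in\M_c(O)$, then the same product has expectation $e^{-\langle u,\mu\rangle}$.
\end{description}
\end{proposition}

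\begin{proof}
For $s\in[0,1]$,
\begin{equation}\label{gen}
\sum_jq_j(s^j-s)=\frac{\psi((1-s)w)-(1-s)\A w}{w}.
\end{equation}
Indeed, both sides vanish at $s=1$, and they have the same coefficient of $s^j$ for $j\ne1$. Differentiating at $s=1$ gives $\sum_j(j-1)q_j=\A w/w-\beta$. In particular $\sum_jq_j$ and $\sum_jjq_j$ are bounded on $\bar O$.

Up to time $t\wedge\tau$, the law of the $\A^w$-diffusion has density
$$\frac{w(\zeta_{t\wedge\tau})}{w(z)}\exp\Big(-\int_0^{t\wedge\tau}\frac{\A w}{w}(\zeta_s)ds\Big)$$
with respect to $\Pi_z^\A$. The many-to-one formula thus gives equality in (i), with additional factors $e^{-\beta t}\le1$ and $e^{-\beta\tau}\le1$ on the right. Taking $F=\sum_jjq_j$ and $G=0$ shows that the expected number of births is finite.

For (ii), put $s:=1-u/w$. Since $\A^w(u/w)=(\A u-(u/w)\A w)/w$, identity \eqref{gen} gives $\A^ws+\sum_jq_j(s^j-s)=0$ in $O$. Apply It\^o's formula to the life of one particle. It shows that $s(z)$ is the expected product of $s$ over the children of that particle, where a particle that freezes counts as its own only child. Iterate over the generations and use bounded convergence, the tree being finite. The last assertion is the exponential formula for Poisson random measures.
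\end{proof}

\subsection{Dressing the skeleton}

By Assumption 1, $\psi(\lambda)\ge c\lambda^p$ for some $c>0$. The Keller--Osserman bound (see \cite{D02}) gives a constant $C_0$ such that, for every bounded open $D$,
\begin{equation}\label{KO}
U_D(x):=\sup_gV_Dg(x)\le C_0\,\mathrm{dist}(x,\partial D)^{-2/(p-1)}\quad\mbox{for }x\in D.
\end{equation}
Under $\p_{\delta_x}$ the measure $X_D$ is infinitely divisible. By \eqref{KO}, its L\'evy--Khintchine representation has no linear term, and its L\'evy measure $\N_D(x,\cdot)$ has finite mass $U_D(x)$:
$$V_Dg(x)=\int(1-e^{-\langle g,\nu\rangle})\,\N_D(x,d\nu).$$
So for $\mu\in\M_c(D)$, the law of $X_D$ under $\p_\mu$ is compound Poisson with finite L\'evy measure $\int\mu(dx)\N_D(x,\cdot)$. For $\lambda\ge U_D(x)$, define a probability measure on $\M_F(\partial D)$ by
$$Q_D(x,\lambda):=\lambda^{-1}\N_D(x,\cdot)+(1-\lambda^{-1}U_D(x))\delta_0.$$
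Its Laplace functional is $1-V_Dg(x)/\lambda$.

Suppose each frozen state $z_i$ is assigned a point $y(z_i)\in D$ with $U_D(y(z_i))\le w(z_i)$. To \textit{dress the skeleton at $y$} means to attach to the frozen particles independent random measures with laws $Q_D(y(z_i),w(z_i))$. Their sum $\Sigma$ satisfies
\begin{equation}\label{dress}
\mathbf E\,e^{-\langle g,\Sigma\rangle}=\mathbf E\prod_i\Big(1-\frac{V_Dg(y(z_i))}{w(z_i)}\Big).
\end{equation}
We use \eqref{dress} only for continuous $g$ with $0\le g\le\inf_{\bar O}w$, so that the condition $u\le w$ of Proposition \ref{P:skel}(ii) will hold. Such functions determine the law of $\Sigma$, because $\theta\mapsto\mathbf E\,e^{-\theta\langle g,\Sigma\rangle}$ is analytic on $(0,\infty)$.

\section{Change of measures}\label{S:4}

\subsection{Moving the starting point}

We use the following form of Girsanov's theorem, due to F\"ollmer (see \cite[Proposition 1]{L}). If $B$ is a Brownian motion with generator $\Delta$ and $a$ is an adapted drift, then the law of $B+\int_0^\cdot a_t\,dt$ has entropy at most $\frac14\mathbf E\int|a_t|^2dt$ relative to the law of $B$.

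\begin{lemma}\label{L:start}
Let $D$ be bounded and open, $\bar B(y_1,3r)\subset D$, and $\lambda\ge U_D$ on $\bar B(y_1,3r)$. If $|y_2-y_1|\le r$, then
$$\Ent\big(Q_D(y_1,\lambda)\,|\,Q_D(y_2,\lambda)\big)\le C\,\frac{|y_2-y_1|^2}{r^2},$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Consider the $(\Delta,B(y_1,3r),\lambda)$-skeleton started from one particle at $y_j$, and dress it at the frozen positions. By \eqref{dress} and Proposition \ref{P:skel}(ii) with $u=V_Dg$, the sum $\Sigma$ has law $Q_D(y_j,\lambda)$. It is therefore enough to bound the relative entropy of the two frozen configurations.

The rates are constant here. Without freezing, the system is a Brownian motion indexed by an independent continuous-time Galton--Watson tree. This tree is almost surely finite, and its mean population at time $t$ is $e^{-\beta t}\le1$.

On $B(y_1,r)$ put $\varrho(x):=(r^2-|x-y_1|^2)/r$. Then $\Delta\varrho^{-2}\le(24+4d)\varrho^{-4}$. For a Brownian path $\xi$ from $y_1$, let $S_t:=\int_0^t\varrho(\xi_s)^{-2}ds$ and $m:=25+4d$. Before $\xi$ leaves $B(y_1,r)$, the process
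$$e^{-mS_t}\varrho(\xi_t)^{-2}+\int_0^te^{-mS_s}\varrho(\xi_s)^{-4}ds$$
is a nonnegative local supermartingale with initial value $r^{-2}$. Its paths are bounded, so $S_t\to\infty$ as $t$ approaches the exit time. Hence $\sigma:=\inf\{t:S_t=1\}$ comes before the exit time, and
\begin{equation}\label{energy}
\Pi_{y_1}\int_0^\sigma\varrho(\xi_t)^{-4}dt\le e^mr^{-2}.
\end{equation}

In the system started at $y_1$, replace each line of descent $\xi$ by
$$\widetilde\xi_t:=\xi_t+(1-S_{t\wedge\sigma})(y_2-y_1).$$
The shift is adapted, so this defines a process on the same tree, started at $y_2$. Before $\sigma$ both paths lie in $B(y_1,2r)$, and from $\sigma$ on they coincide. Thus the two systems have the same configuration of first exits from $B(y_1,3r)$.

Given the tree, list its edges with parents before children, and concatenate their Brownian increments into one Brownian motion. The shift becomes an adapted drift for this Brownian motion. By F\"ollmer's inequality, the many-to-one formula and \eqref{energy}, the law of the shifted system has entropy at most $\frac14e^m|y_2-y_1|^2r^{-2}$ relative to the law of the system started at $y_2$. Passing to the exit configurations proves the lemma.
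\end{proof}

The absolute continuity in the next statement is due to Dynkin \cite{D04b}.

\begin{corollary}\label{C:ac}
Let $D$ be a bounded domain. The map $x\mapsto\N_D(x,\cdot)$ is continuous on $D$ in total variation. If $\mu,\mu'\in\M_c(D)$ and $\mu'\ne0$, then $\p_\mu(X_D\in\cdot)\ll\p_{\mu'}(X_D\in\cdot)$.
\end{corollary}

\begin{proof}
Continuity follows from Lemma \ref{L:start} and Pinsker's inequality. The lemma also shows that $\N_D(x,\cdot)$ and $\N_D(x',\cdot)$ are equivalent when $x'$ is near $x$. Since $D$ is connected, they are equivalent for all $x,x'\in D$. Absolute continuity of finite L\'evy measures passes to the compound Poisson laws.
\end{proof}

\subsection{Moving the boundary}

In this subsection we suppose Assumption 1(i) and let $0<\eps\le\eps_0$. Applying $\phi_\eps$ to a Brownian path would change its quadratic variation. We therefore shift a particle at $x$ by $\eps h$, where $h$ is an absolutely continuous process that follows $\mathbf n(x)$ with a small delay. For $z=(x,h)\in\R^d\times\R^d$, put
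$$\eta(z):=h-\mathbf n(x),\qquad v(z):=-K\ell(x)^{-2}\eta(z),\qquad y(z):=x+\eps h,$$
where $K\ge1$ is chosen in Lemma \ref{L:track}. Define
$$\A:=\Delta_x+v\cdot\nabla_h,\qquad\A':=\A-\eps v\cdot\nabla_x.$$
For both generators, $h$ solves $\dot h=K\ell(x)^{-2}(\mathbf n(x)-h)$. We always start from $h=0$, so $|h|\le1$ at all times. Under $\A$ the coordinate $x$ is a Brownian motion. Under $\A'$ it is $y$ that is a Brownian motion:
\begin{equation}\label{yBM}
\A'(u\circ y)=(\Delta u)\circ y.
\end{equation}
Both diffusions are stopped on leaving
$$O:=\{(x,h):\ x\in E,\ |h|<2\}\cap\big(\{\rho(x)>3\eps\}\cup\{|\eta|<\kappa\}\big).$$
By \eqref{field} and $\kappa\le1/10$,
\begin{equation}\label{inside}
B(y(z),9\kappa\eps)\subset E\quad\mbox{for }z\in\bar O.
\end{equation}
At the exit time we have $\rho(x)\le3\eps$. We call the exit state \textit{bad} if $|\eta|\ge\kappa$ and \textit{good} otherwise. At a good exit state, $x\in\partial E$.

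\begin{lemma}\label{L:track}
There is a choice of $K$, independent of $\eps$, such that for $x\in E$ with $\rho(x)>3\eps$,
$$\Pi^\A_{(x,0)}\Big[\int_0^\tau\frac{|\eta|^2}{\ell^6}(\zeta_t)\,dt+\frac{|\eta|^2}{\ell^4}(\zeta_\tau)+\frac{|\eta|^4}{\ell^6}(\zeta_\tau)\Big]\le C\big(\eps^{-2}+\rho(x)^{-6}\big).$$
\end{lemma}

\begin{proof}
Let $F_1:=|\eta|^2\ell^{-4}$ and $F_2:=|\eta|^4\ell^{-6}$. On $\bar O$ we have $|\eta|\le3$, and the first two derivatives of $\mathbf n$ are bounded. By \eqref{ell} and $2ab\le a^2+b^2$, there is a constant $C_1$, independent of $K$ and $\eps$, such that
$$|\Delta_xF_1|\le C_1\big(\ell^{-4}+|\eta|^2\ell^{-6}\big),\qquad|\Delta_xF_2|\le C_1\big(|\eta|^2\ell^{-6}+|\eta|^4\ell^{-8}\big).$$
Also $v\cdot\nabla_hF_1=-2K|\eta|^2\ell^{-6}$ and $v\cdot\nabla_hF_2=-4K|\eta|^4\ell^{-8}$. With $K:=C_1+1$ we get
$$\A F_1\le C_1\ell^{-4}-|\eta|^2\ell^{-6},\qquad\A F_2\le C_1|\eta|^2\ell^{-6}.$$
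Both $F_1(x,0)$ and $F_2(x,0)$ are at most $C\rho(x)^{-6}$, and $\tau\le\tau_E$. Dynkin's formula for $F_1$ and \eqref{occ} bound the first two terms. Dynkin's formula for $F_2$ then bounds the third.
\end{proof}

\begin{proposition}\label{P:key}
Suppose Assumption 1(i) holds. There is a constant $C_*$ such that, for every $X$-harmonic $H$ with $0\le H\le1$ and every $\mu\in\mc$,
\begin{equation}\label{key}
\limsup_{\eps\to0}\p_\mu H(T_\eps X_E)\le\frac{C_*(1+\|\mu\|)}{\log(1/H(\mu))}.
\end{equation}
The right side is read as $0$ if $H(\mu)=0$ and as $\infty$ if $H(\mu)=1$.
\end{proposition}

\begin{proof}
Take $\eps$ so small that $\rho>3\eps$ and $\rho^{-6}\le\eps^{-2}$ on the support of $\mu$.

\smallskip
\textit{Step 1: choice of $w$ and $D$.} Let $w:=A\ell^{-2}$ with $A$ a large constant. By \eqref{ell}, on $\bar O$,
$$|\nabla\log w|\le C\ell^{-1},\qquad|\Delta w|/w\le C\ell^{-2},\qquad|\eps v|\le C\ell^{-1},$$
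with $C$ independent of $A$. On the other hand $\psi(w)/w\ge\alpha A\ell^{-2}$. Let $q_0$ and $q_0'$ be the death rates \eqref{rates} for $\A$ and $\A'$, so that $q_0'-q_0=\eps v\cdot\nabla\log w$. We fix $A$, independently of $\eps$, so large that
\begin{equation}\label{A}
q_0\wedge q_0'\ge\ell^{-2}\ \mbox{ on }\bar O,\qquad w\ge C_0(\kappa\eps)^{-2}\ \mbox{ on }\{\rho\le3\eps\}.
\end{equation}
Then the $(\A,O,w)$-, $(\A',O,w)$- and $(\Delta,E,w)$-skeletons are all defined.

Let $D$ be one of the $D_n$ containing $\{x\in E:\rho(x)\ge\kappa\eps\}$. By \eqref{field}, \eqref{inside} and \eqref{KO}, we have $U_D\le C_0(\kappa\eps)^{-2}$ within distance $3\kappa\eps$ of any point $y(z)$, $z\in\bar O$, and of any point $\phi_\eps(x)$, $x\in\bar E$. By \eqref{A}, a frozen particle may thus be dressed at $y(z)$ or at $\phi_\eps(x)$. For a good state $z=(x,h)$, Lemma \ref{L:start} with $r=\kappa\eps$ gives
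\begin{equation}\label{leaf}
\Ent\big(Q_D(\phi_\eps(x),w(x))\,|\,Q_D(y(z),w(x))\big)\le C|\eta(z)|^2.
\end{equation}

\smallskip
\textit{Step 2: two dressed skeletons.} Start particles at the states $(x,0)$, where the points $x$ form a Poisson random measure with intensity $w\mu$. Define two laws for the resulting dressed tree.
\begin{itemize}
\item Under $\qq$, run the $(\A',O,w)$-skeleton and dress every frozen particle at $y(z)$.
\item Under $\pp$, run the $(\A,O,w)$-skeleton. Dress the good particles at $\phi_\eps(x)$ and the bad ones at $y(z)$.
\end{itemize}
By \eqref{yBM}, the function $u=(V_Dg)\circ y$ solves $\A'u=\psi(u)$ near $\bar O$. So \eqref{dress} and Proposition \ref{P:skel}(ii) give $\qq\,e^{-\langle g,\Sigma\rangle}=e^{-\langle V_Dg,\mu\rangle}$. Thus the law of $\Sigma$ under $\qq$ is that of $X_D$ under $\p_\mu$, and
\begin{equation}\label{Q}
\qq H(\Sigma)=H(\mu).
\end{equation}

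Next take the $(\Delta,E,w)$-skeleton with the same initial points $x$, and dress it at $\phi_\eps(x)$. Call the sum $\Sigma^0$. Proposition \ref{P:skel}(ii) with $u=V_E((V_Dg)\circ\phi_\eps)$ gives
$$\mathbf E\,e^{-\langle g,\Sigma^0\rangle}=e^{-\langle u,\mu\rangle}=\p_\mu e^{-\langle V_Dg,T_\eps X_E\rangle}=\p_\mu\big[\p_{T_\eps X_E}e^{-\langle g,X_D\rangle}\big].$$
Since $H$ is $X$-harmonic, $\mathbf E\,H(\Sigma^0)=\p_\mu H(T_\eps X_E)$.

As $\A w=\Delta w$, the $(\A,O,w)$-skeleton can be built from the $(\Delta,E,w)$-skeleton: solve the equation for $h$ along each line of descent, and freeze on leaving $O$. If no frozen particle is bad, the two systems have the same frozen positions, and we may take $\Sigma=\Sigma^0$. At a bad state, $w\le C\eps^4|\eta|^4\ell^{-6}$. By Proposition \ref{P:skel}(i) and Lemma \ref{L:track}, the expected number of bad particles under $\pp$ is at most $C\eps^2\|\mu\|$. Therefore
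\begin{equation}\label{P}
\p_\mu H(T_\eps X_E)\le\pp H(\Sigma)+C\eps^2\|\mu\|.
\end{equation}

\smallskip
\textit{Step 3: the entropy.} Under both laws the initial configuration has the same distribution, and the life of a particle depends on the earlier generations only through its state at birth. By the chain rule, $\Ent(\pp|\qq)$ is the $\pp$-expected sum, over all particles, of the relative entropies of single lives.

During one life, $h$ is the same functional of the path of $x$ under both laws. The drifts of $x$ differ by $\eps v$, the death rates are $q_0$ and $q_0'$, and all other rates agree. For fixed $\eps$ these coefficients are bounded, and $q_0,q_0'$ are bounded below. By Girsanov's theorem, entropy accumulates at the rate
$$\frac{\eps^2|v|^2}4+q_0\log\frac{q_0}{q_0'}-q_0+q_0'\le\frac{\eps^2|v|^2}4+\frac{(q_0-q_0')^2}{q_0'}\le C\eps^2|v|^2\le C\eps^2\frac{|\eta|^2}{\ell^4}.$$
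The dressing of a good particle adds at most $C|\eta|^2$, by \eqref{leaf}. That of a bad particle adds nothing. At a frozen state $w\le C\eps^2\ell^{-4}$. Hence Proposition \ref{P:skel}(i) and Lemma \ref{L:track} give
\begin{equation}\label{ent}
\Ent(\pp|\qq)\le C\eps^2\int\Pi^\A_{(x,0)}\Big[\int_0^\tau\frac{|\eta|^2}{\ell^6}(\zeta_t)\,dt+\frac{|\eta|^2}{\ell^4}(\zeta_\tau)\Big]\mu(dx)\le C\|\mu\|.
\end{equation}

\smallskip
\textit{Step 4: conclusion.} Let $a:=\pp H(\Sigma)$ and $b:=\qq H(\Sigma)$. Tossing a coin with success probability $H(\Sigma)$ does not increase relative entropy, so
$$\Ent(\pp|\qq)\ge a\log\frac ab+(1-a)\log\frac{1-a}{1-b}\ge a\log\frac1b-\log2.$$
Combining this with \eqref{Q}, \eqref{P} and \eqref{ent} proves \eqref{key}.
\end{proof}

\begin{lemma}\label{L:star}
Inequality \eqref{key} also holds under Assumption 1(ii).
\end{lemma}

\begin{proof}
Let $r:=1-\eps$. A function $u$ solves $\Delta u=cu^p$ in $rE$ if and only if $r^{2/(p-1)}u(r\,\cdot)$ solves it in $E$. By \eqref{lap}, the law of $T_\eps X_E$ under $\p_\mu$ is therefore that of $X_{rE}$ under $\p_{T_\eps\mu}$. Since $rE\Subset E$, we get $\p_\mu H(T_\eps X_E)=H(T_\eps\mu)$.

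Choose $n$ with $\mu\in\M_c(D_n)$. By Corollary \ref{C:ac}, the L\'evy measure of $X_{D_n}$ under $\p_{T_\eps\mu}$ converges in total variation to the one under $\p_\mu$. The compound Poisson laws then converge in total variation too, so $H(T_\eps\mu)\to H(\mu)$. Finally, $t\le1/\log(1/t)$ on $[0,1]$.
\end{proof}

\section{Poisson formula and extremality}\label{S:5}

\noindent\textit{Proof of Theorem \ref{T:1}.} Write $H(\mu)=\p_\mu Z$ with $Z$ bounded and $\F_{E-}$-measurable. We claim that
\begin{equation}\label{claim}
H(T_\eps X_E)\to Z\quad\mbox{in }L^1(\p_\mu)\mbox{ for every }\mu\in\mc.
\end{equation}
By linearity and uniform approximation, we may assume that $Z$ is an indicator function. Put $Y_\eps:=H(T_\eps X_E)$ and $M_n:=H(X_{D_n})$. Both take values in $[0,1]$, so
$$|Y_\eps-Z|\le|M_n-Z|+(1-M_n)Y_\eps+M_n(1-Y_\eps).$$
Let $\omega(m,t):=\min\{1,C_*(1+m)/\log(1/t)\}$. Condition on $\F_{\subset D_n}$, and apply \eqref{key} to $H$ and to $1-H$ with initial measure $X_{D_n}$. By \eqref{markov} and Fatou's lemma for bounded functions,
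\begin{align*}
\limsup_{\eps\to0}\p_\mu|Y_\eps-Z|\le\p_\mu|M_n-Z|
&+\p_\mu\big[(1-M_n)\,\omega(\|X_{D_n}\|,M_n)\big]\\
&+\p_\mu\big[M_n\,\omega(\|X_{D_n}\|,1-M_n)\big].
\end{align*}
Almost surely, $\|X_{D_n}\|$ is bounded and $M_n\to Z\in\{0,1\}$, by \eqref{mart}. So all three integrands tend to zero as $n\to\infty$. Bounded convergence proves \eqref{claim}.

By \eqref{claim} for $\mu_0$, there is a sequence $\eps_k\to0$ such that $H(T_{\eps_k}\nu)$ converges for $R$-a.e.\ $\nu$. Let $f(\nu):=\limsup_kH(T_{\eps_k}\nu)$. For every $\mu\in\mc$, Corollary \ref{C:ac} gives $\p_\mu(X_E\in\cdot)\ll R$. Hence $Z=f(X_E)$ $\p_\mu$-a.s., by \eqref{claim}. This proves \eqref{poisson} and \eqref{fatou}. It also shows that $\F_{E-}\subset\sigma(X_E)$ up to null sets, and Lemma \ref{L:conv} gives the reverse inclusion.

If $f$ is any bounded measurable function satisfying \eqref{poisson}, then $H(X_{D_n})\to f(X_E)$ $\p_{\mu_0}$-a.s., by \eqref{markov} and Lemma \ref{L:conv}. So $f$ is unique up to $R$-null sets.\qed

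\medskip

\noindent\textit{Proof of Theorem \ref{T:2}.} Write $\p:=\p_{\mu_0}$, and let $R_n$ be the law of $X_{D_n}$ under $\p$.

We first construct $H^\nu$; for quadratic branching this was done in \cite{SS1}. By Corollary \ref{C:ac}, and since the Borel $\sigma$-field of $\M_F(\partial E)$ is countably generated, there is a jointly measurable density $k(\mu,\nu)$ of $\p_\mu(X_E\in d\nu)$ with respect to $R$. For each $\mu\in\M_c(D_n)$, the Markov property gives
\begin{equation}\label{k}
k(\mu,\nu)=\p_\mu k(X_{D_n},\nu)\quad\mbox{for }R\mbox{-a.e. }\nu.
\end{equation}
By Fubini's theorem, $R$-almost every $\nu$ satisfies $\p k(X_{D_1},\nu)=1$ and, for all $n$,
$$k(\mu',\nu)=\p_{\mu'}k(X_{D_{n+1}},\nu)\quad\mbox{for }R_n\mbox{-a.e. }\mu'.$$
Fix such a $\nu$. Since $\p_\mu(X_{D_n}\in\cdot)\ll R_n$, the quantity
$$H^\nu(\mu):=\p_\mu k(X_{D_n},\nu)$$
is the same for all $n$ with $\mu\in\M_c(D_n)$. It is $X$-harmonic by \eqref{markov}, and $H^\nu(\mu_0)=1$. For the remaining $\nu$ put $H^\nu:=1$. By \eqref{k}, $H^\nu(\mu)$ is a version of the density.

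Now work on the space of sequences $(X_{D_n})_{n\ge1}$, with $X_E$ defined as their limit (Lemma \ref{L:conv}). Define $\p^\nu$ by
$$d\p^\nu=H^\nu(X_{D_n})\,d\p\quad\mbox{on }\sigma(X_{D_1},\dots,X_{D_n}).$$
By \eqref{markov}, this is a regular conditional law of the sequence given $X_E=\nu$. In particular $\p^\nu(X_E=\nu)=1$ for $R$-a.e.\ $\nu$, so the corresponding functions $H^\nu$ are distinct.

Let $\mathcal T_n:=\sigma(X_{D_m}:m\ge n)$ and $\mathcal T:=\bigcap_n\mathcal T_n\subset\F_{E-}$. Let $B$ run through a countable algebra generating the $\sigma$-field of the sequence space, and fix versions $Y_n^B$ of $\p(B\,|\,\mathcal T_n)$. The $\sigma$-field $\mathcal T_n$ is countably generated and $X_E$ is $\mathcal T_n$-measurable. Hence, for $R$-a.e.\ $\nu$, every $Y_n^B$ is also a version of $\p^\nu(B\,|\,\mathcal T_n)$. By reverse martingale convergence and Theorem \ref{T:1},
$$Y_n^B\to\p(B\,|\,\mathcal T)=\p^{X_E}(B)\quad\p\mbox{-a.s.}$$
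So for $R$-a.e.\ $\nu$ we have $\p^\nu(B\,|\,\mathcal T)=\p^\nu(B)$ for all $B$. For such $\nu$, the $\sigma$-field $\mathcal T$ is $\p^\nu$-trivial.

Fix such a $\nu$, and let $H'$ be $X$-harmonic with $0\le H'\le H^\nu$. Then $H'(X_{D_n})/H^\nu(X_{D_n})$ is a $\p^\nu$-martingale with values in $[0,1]$. Its limit is $\mathcal T$-measurable, hence a constant $c$, and so the martingale itself equals $c$. As $H'$ vanishes wherever $H^\nu$ does, it follows that $H'=cH^\nu$ $R_n$-a.e.\ for every $n$. For $\mu\in\M_c(D_n)$, absolute continuity now gives
$$H'(\mu)=\p_\mu H'(X_{D_n})=c\,\p_\mu H^\nu(X_{D_n})=cH^\nu(\mu).$$
Thus $H^\nu$ is extreme.\qed

\section{Examples}\label{S:6}

\begin{example}\rm
Let $\psi(\lambda)=\alpha\lambda^2$, the case studied in \cite{SS1,SS2}. Theorems \ref{T:1} and \ref{T:2} hold in every bounded Lipschitz domain. In particular, for $R$-a.e.\ $\nu$, the sequence $(X_{D_n})$ conditioned on $X_E=\nu$ has a trivial tail. The same is true for $\psi(\lambda)=\lambda^p$, $1<p<2$, in every bounded convex domain, after moving the origin to an interior point.
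\end{example}

\begin{example}\rm
Suppose Assumption 1(i) holds, and let $u\ge0$ be any solution of $\Delta u=\psi(u)$ in $E$. Then $H(\mu)=e^{-\langle u,\mu\rangle}$ is bounded and $X$-harmonic. By Theorem \ref{T:1}, the stochastic boundary value of $u$ is an explicit functional of the exit measure:
$$\lim_{n\to\infty}\langle u,X_{D_n}\rangle=\lim_{\eps\to0}\int_{\partial E}u(x+\eps\mathbf n(x))\,X_E(dx),$$
with limits in probability in $[0,\infty]$. Taking $\mu=\delta_x$ in \eqref{poisson} and \eqref{fatou} gives $u(x)=\lim_{\eps\to0}V_E(u\circ\phi_\eps)(x)$. No growth condition on $u$ is needed.
\end{example}

\begin{example}\label{E:3}\rm
Some regularity of $\partial E$ is necessary. Let $d\in\{2,3\}$, $\psi(\lambda)=\lambda^2$, $B=B(0,1)$ and $E=B\setminus\{0\}$. The function $u(x)=2(4-d)|x|^{-2}$ solves $\Delta u=u^2$ in $E$, so $H(\mu)=e^{-\langle u,\mu\rangle}$ is bounded and $X$-harmonic. Suppose \eqref{poisson} held with a bounded $f$. Then $f(0)=H(0)=1$. Brownian motion does not hit the origin, so $X_E$ has the law of $X_B$, and
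$$|H(t\delta_x)-1|\le2\|f\|_\infty\,\p_{t\delta_x}(X_B\ne0)\le2\|f\|_\infty\,t\,U_B(x).$$
By \eqref{KO}, for small $t$ the right side is at most $1/2$ for all $x$ near $0$. This is impossible, since $H(t\delta_x)\to0$ as $x\to0$.
\end{example}

\begin{remark}\rm
For $\psi(\lambda)=\lambda^p$ with $p<2$, the density $w$ in Proposition \ref{P:key} would have to be of order $\ell^{-2/(p-1)}$, and the estimate \eqref{ent} would no longer be uniform in $\eps$. We do not know whether \eqref{poisson} holds for these mechanisms in all Lipschitz domains.
\end{remark}

\end{document}
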